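\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Fact}{Fact}
\newtheorem*{Geom}{Geometric lemma}
\begin{document}

\begin{center}
{\LARGE\bf Dense entire curves in almost complex manifolds:\\[2mm]
Bloch's theorem fails beyond the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Take at most $2n$ hyperplanes in general position in $\PP^n(\C)$, $n\ge3$, and a neighbourhood $V$ of their union. We construct a smooth almost complex structure, standard near the hyperplanes and H\"older close to the standard one, with an entire curve that omits the hyperplanes and is dense outside $V$. Likewise, a closed almost complex manifold of dimension at least six that contains one embedded rational curve acquires a dense entire curve after such a perturbation. In particular, every closed simply connected symplectic manifold of dimension at least six has a tame structure whose Kobayashi pseudodistance vanishes identically.

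\section{Introduction}

Let $(M,J)$ be a smooth almost complex manifold of dimension $2n$. A map $f$ from a Riemann surface to $M$ is $J$-holomorphic if $df\circ i=J\circ df$. We call it a $J$-disc if it is defined near the closed unit disc $\overline\D$, and an entire curve if it is nonconstant and defined on $\C$. Chains of $J$-discs define the Kobayashi pseudodistance, which is continuous and vanishes along entire curves (see \cite{KO}).

Let $C$ be a union of $q$ hyperplanes in general position in $\PP^n(\C)$. For $q\ge2n+1$, Green \cite{Green} showed that no entire curve omits $C$. For $q\ge n+2$, Borel's theorem confines such curves to finitely many diagonal hyperplanes, and Bloch \cite{Bloch} and Cartan \cite{Cartan} showed that the complement of $C$ is hyperbolic modulo these. The Green--Griffiths--Lang conjecture predicts the same behaviour on every variety of general type. See \cite{Yam} and \cite{GHX} for recent progress.

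How much of this depends on integrability? In the plane the classical results do not. Duval \cite{Du1} extended Green's theorem to every structure tamed by the Fubini--Study form, and later did the same for Cartan's second main theorem \cite{Du2}. Saleur treated Bloch's theorem.

\begin{Theo}[\cite{Sal}]
For any tame $J$ on $\PP^2(\C)$, the complement of four $J$-lines in general position is hyperbolically embedded modulo three $J$-lines. These three lines contain all its entire curves.
\end{Theo}

In higher dimension a generic structure has no complex hypersurface. But those for which $C$ is complex still form an infinite-dimensional space, so the question makes sense for them. The answer is negative.

\begin{Theo}\label{hyp}
Let $n\ge3$, $2\le q\le2n$ and $\alpha<1$, and let $V$ be an open neighbourhood of $C$. There are smooth almost complex structures $J$ on $\PP^n(\C)$, arbitrarily $C^\alpha$-close to the standard one and equal to it near $C$, with an entire curve that omits $C$ and whose closure contains $\PP^n(\C)\setminus V$.
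\end{Theo}

These structures are tame, and the hyperplanes keep their usual complex structure. Both bounds $n\ge 3$ and $q\le 2n$ are optimal. The first is optimal by Saleur's theorem. For the second, suppose that $J_k\to i$ in $C^\alpha$ and that entire $J_k$-curves omit $2n+1$ hyperplanes. Brody's lemma gives a holomorphic entire curve in the limit. By stability of intersections it lies in each hyperplane that it meets, which contradicts Green's theorem.

The same method applies to closed manifolds.

\begin{Theo}\label{closed}
Let $(M,J_0)$ be a closed connected almost complex manifold of dimension at least six containing an embedded $J_0$-holomorphic sphere. For every $\alpha<1$, the structure $J_0$ is a $C^\alpha$-limit of smooth structures that have a dense entire curve.
\end{Theo}

No condition is put on the normal bundle of the sphere. The theorem applies, for instance, to Fermat hypersurfaces of dimension at least three and any degree, since they contain lines.

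\begin{Cor}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension at least six, with $\omega$ nonzero on $\pi_2(M)$. Then $\omega$ tames a structure with a dense entire curve, and hence with identically zero Kobayashi pseudodistance.
\end{Cor}

Indeed, by Gromov's $h$-principle for symplectic embeddings of codimension at least four (\cite{Gro}, \cite[\S12.1]{EM}), a sphere of positive area is homotopic to an embedded symplectic sphere. This sphere is holomorphic for some tame $J_0$, and tameness is an open condition.

The corollary covers all closed simply connected symplectic manifolds of dimension at least six, among them the hyperbolic hypersurfaces of \cite{GHX}. So the Green--Griffiths--Lang conjecture has no analogue for tame structures in these dimensions. Some hypothesis on $\omega$ is needed, because a bounded primitive on the universal cover rules out entire curves (see \cite{CY}).

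The closest earlier results that I know concern special manifolds. Bangert \cite{Ban} found an entire curve for every tame structure on a standard torus. The twistor spaces of hyperbolic four-manifolds are fibred by pseudoholomorphic spheres with negative normal bundle \cite{Rez,FP}. Two questions are left open here: whether $J$ can be taken $C^1$-close to $J_0$, and whether the curve of Theorem \ref{hyp} can be dense in all of $\PP^n(\C)$.

The proof has three ingredients. First, we make a small piece of hypersurface $Y$ complex along the sphere, so that it contains many entire curves. Next, we insert a nonintegrable \emph{wall}. A curve that crosses it suitably enters $Y$ and then stays in $Y$. Finally, we corrugate the structure so as to defeat the maximum principle, which lets us bring the boundary of a disc centred anywhere up to the wall. The resulting discs are then joined inside $Y$.

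The corrugation is an instance of Gromov's convex integration \cite{Gro}. Boundaries are moved by the Riemann--Hilbert method, as in Drinovec Drnov\v sek and Forstneri\v c \cite{DF} for complex spaces and in Coupet, Sukhov and Tumanov \cite{CST} for almost complex surfaces.

\section{Preliminaries}

This section collects the tools used to deform $J$-discs. We refer to \cite{AL} for elliptic regularity and unique continuation. Discs are shrunk slightly, without comment, whenever smoothness up to the boundary is needed. An endomorphism $B$ is called antilinear if $BJ=-JB$. The structures near $J$ are exactly the $J\exp B$ with $B$ small and antilinear.

\subsection{Deformations of $J$-discs}

\subsubsection{Transversality and stability}

Let $f$ be a $J$-disc and $E$ a complex frame of $f^*TM$. Write nearby maps as $\exp_f(E\xi)$ with $\xi:\overline\D\to\C^n$. The Cauchy--Riemann equation becomes
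\begin{equation}\label{CR}
\xi_x+j(z,\xi)\xi_y+b(z,\xi)=0,\qquad j(z,0)=i,
\end{equation}
with $b(z,0)=0$. Its linearization $D=\partial_x+i\partial_y+B$ is a real-linear Cauchy--Riemann operator.

\begin{Fact}
Let $D$ be a real-linear Cauchy--Riemann operator on a bundle over $\PP^1$, equal to $\bar\partial$ near $\infty$, and let $z_0\in\C$. If poles of high enough order are allowed at $\infty$, then $\xi\mapsto(D\xi,\xi(z_0))$ maps $W^{1,4}$ onto $L^4\times\C^n$.
\end{Fact}

Indeed, the cokernel is a finite-dimensional space of solutions of the adjoint equation. Allowing poles forces these to vanish to high order at $\infty$, and unique continuation concludes. By extension and restriction, the same surjectivity holds on a disc.

\begin{Lem}\label{stab}
Let $f$ be a $J$-disc.

(a) It is a $C^1$-limit of $J$-discs transverse to finitely many given submanifolds.

(b) If $J'$ is $C^0$-close to $J$ and $P$ is close to $f(0)$, there is a $J'$-disc centred at $P$ and uniformly close to $f$.
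\end{Lem}

\begin{proof}
The Fact and the implicit function theorem embed $f$ in a finite-dimensional family of $J$-discs whose evaluation map is a submersion. Sard's theorem gives (a).

For (b), the coefficients $j',b'$ attached to $J'$ are uniformly close to $j,b$. Given a continuous $\xi_0$ with $|\xi_0|\le\delta$, solve the linear equation
$$D\xi+(j'(z,\xi_0)-i)\xi_y=B\xi_0-b'(z,\xi_0)$$
with the value $\xi(0)$ that corresponds to $P$, by perturbing a fixed right inverse. The solution has $W^{1,4}$-norm $O(\delta^2)+o(1)$, where $o(1)\to0$ as $J'\to J$ and $P\to f(0)$. So $\xi_0\mapsto\xi$ is a compact self-map of a small ball of $C^0$, and Schauder's theorem applies.
\end{proof}

\subsubsection{Gluing along an annulus}

The next lemma is a form of Cartan's splitting lemma.

\begin{Lem}\label{glue}
Let $f$ be a $J$-disc that maps $\{r_0\le|z|\le1\}$ into a chart where $J=i$. Let $r_0<r_1<r_2<1$ and $A=\{r_0<|z|<r_2\}$. To every small bounded holomorphic map $p:A\to\C^n$ one can attach a $J$-holomorphic map $f_p$ on $\{|z|<r_2\}$ and a holomorphic map $n_p$ on $\{|z|>r_1\}$ such that
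$$f_p=f+p+n_p\quad\text{for } r_1<|z|<r_2.$$
Both depend continuously on $p$, with $f_0=f$ and $n_0=0$.
\end{Lem}

\begin{proof}
Use a metric that is Euclidean near the image of the annulus, and extend $f^*TM$ trivially to $\PP^1$ by means of the chart. Let $\chi$ vanish near $\{|z|\le r_0\}$ and equal $1$ for $|z|\ge r_1$. The expression $\bar\partial_J\exp_f(\xi+\chi p)$ equals $\bar\partial\xi$ for $r_1\le|z|<r_2$, so we extend it by $\bar\partial\xi$ outside. By the Fact, its derivative in $\xi$ is onto once poles are allowed at $\infty$. The implicit function theorem gives a zero $\xi_p$. Take $f_p=\exp_f(\xi_p+\chi p)$ and $n_p=\xi_p$.
\end{proof}

\subsubsection{Absorbing an error in the structure}

\begin{Lem}\label{absorb}
Let $g$ be a $J$-holomorphic embedding of a closed annulus, $A$ a compact subset of its interior, and $U$ a neighbourhood of $g(A)$. Let $g'$ be $C^\infty$-close to $g$ and $J$-holomorphic outside $A$. Then $g'$ is holomorphic for a structure $C^\infty$-close to $J$ that equals $J$ outside a compact subset of $U$.
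\end{Lem}

\begin{proof}
Along $g'$, take the structure induced by $g'$ on its tangent plane, and keep $J$ on a complementary complex subbundle. This has the form $J\exp B$ with $B$ small and supported on $g'(A)$. Extend $B$ by a cutoff in a tubular neighbourhood.
\end{proof}

\subsection{A Riemann--Hilbert lemma}

\begin{Prop}\label{RH}
Let $U:\overline\D\times\overline\D\to M$ be smooth. Assume that $U(\cdot,0)$ and all the $U(z,\cdot)$ are $J$-holomorphic. For $N$ large there is a $J$-holomorphic map $\D\to M$ at uniform distance $O(N^{-1/2})$ from $z\mapsto U(z,z^N)$.
\end{Prop}

\begin{proof}
Choose a complex frame of $U^*TM$ and write equation (\ref{CR}) around the map $U(z,z^N)$. Now $b(z,0)=O(|z|^N)$, by the two hypotheses on $U$. Put $d=1+\frac1N-|z|^2$. The $\xi$-derivatives of $j$ are bounded, and those of $b$ are $O(1+N|z|^{N-1})=O(1/d)$. We extend the equation by $\xi_x+i\xi_y=0$ to the disc $\D'=\{d>0\}$. Its linear part is $D=2\partial_{\bar z}+B$ with $|B|\le C/d$.

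We use H\"ormander's method \cite{Hor} with the weight $\varphi=-K\log d$, for which $\varphi_{z\bar z}\ge K/d^2$. In $L^2(d^K)$, every test function $\eta$ satisfies
$$\|D^*\eta\|\ge(2\sqrt K-C)\,\|\eta/d\|.$$
Fix $K>C^2$. By duality, $D$ has a linear right inverse $e\mapsto\xi$ with $\|\xi\|\le C'\|d\,e\|$, uniformly in $N$.

Cover $\D'$ by Whitney discs $B_l$, of radius comparable to the value $d_l$ of $d$ at their centre. Compute local norms after rescaling $B_l$ to unit size, and set
$$\|\xi\|_1^2=\sum_l(Nd_l)^{K+2}\|\xi\|^2_{W^{1,4}(B_l)},\qquad
\|e\|_0^2=\sum_l(Nd_l)^{K+2}\|d_l\,e\|^2_{L^4(B_l)}.$$
By interior elliptic estimates, the right inverse is bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$, uniformly in $N$.

The numbers $Nd_l$ are bounded below on the discs that meet $\overline\D$, so $\sup_{\overline\D}|\xi|\le C\|\xi\|_1$. Hence the nonlinear part $R$ of the equation, which is supported in $\overline\D$, satisfies
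$$\|R(\xi)-R(\xi')\|_0\le C(\|\xi\|_1+\|\xi'\|_1)\|\xi-\xi'\|_1$$
for small $\xi,\xi'$. Finally there are $O(1/\delta)$ discs with $d_l\asymp\delta$. Summing over dyadic $\delta\gtrsim1/N$ gives
$$\|b(\cdot,0)\|_0^2\le C\sum_\delta(N\delta)^{K+2}\,\delta\,e^{-cN\delta}=O(1/N).$$
The contraction principle yields a solution with $\|\xi\|_1=O(N^{-1/2})$.
\end{proof}

\subsection{Concave functions}

The Levi form of a function $\rho$ is the Hermitian form $\mathcal L(v)=-d(d\rho\circ J)(v,Jv)$. For a $J$-disc $g$ one has $\Delta(\rho\circ g)=\mathcal L(g_x)$. We say that $\rho$ is \emph{concave} at a point if $d\rho\ne0$ there and $\mathcal L$ takes a negative value on the complex tangent space $H=\ker d\rho\cap\ker(d\rho\circ J)$.

\begin{Lem}\label{push}
Let $a<a'<b$. Let $\rho$ be defined on an open set, with $\{\rho\le b\}$ compact, and concave on $\{a\le\rho\le b\}$. If a $J$-disc $f$ has its boundary in $\{\rho<b\}$, there are $J$-discs with centre arbitrarily close to $f(0)$ and boundary in $\{\rho<a'\}$.
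\end{Lem}

\begin{proof}
By compactness there is $c>0$ such that the cone $\{v\in H:\mathcal L(v)<-c|v|^2\}$ is nonempty at each point of $\{a\le\rho\le b\}$. It is connected, being the negative cone of a Hermitian form. So we can choose a smooth field $v(z)$ of unit vectors in this cone along the part of $f(\partial\D)$ where $\rho>a$.

Small $J$-discs exist with prescribed centre and prescribed derivatives $\partial_\zeta g(0)$ and $\partial^2_\zeta g(0)$, and they depend smoothly on these data \cite[\S1]{IR}. Choose the second derivative so as to cancel the term in $\zeta^2$ of $\rho\circ g$. This gives discs $g_z$ with
$$\rho(g_z(\zeta))=\rho(f(z))+\tfrac14\mathcal L(v(z))|\zeta|^2+O(|\zeta|^3).$$
So $\rho(g_z(\zeta))\le\rho(f(z))-c|\zeta|^2/8$ for $|\zeta|\le s$, where $s>0$ does not depend on $f$. Extend this family of discs to nearby $z\in\overline\D$, with $g_z(0)=f(z)$.

Fix $a''\in(a,a')$. Let $s(z)\in[0,s]$ be a cutoff, supported where $g_z$ is defined, and equal to $s$ at the boundary points where $\rho\circ f\ge a''$. Apply Proposition \ref{RH} to $U(z,\zeta)=g_z(s(z)\zeta)$, which is $f(z)$ where $s(z)=0$. Up to an arbitrarily small error, the centre is unchanged and the maximum $m$ of $\rho$ on the boundary is replaced by at most $\max(a'',m-cs^2/8)$. Finitely many steps suffice.
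\end{proof}

\section{Construction of the almost complex structure}

We prove Theorems \ref{hyp} and \ref{closed} together. Let $(X,J_0)$ have dimension $2n\ge6$. Let $S\simeq\PP^1$ be an embedded $J_0$-sphere, $M\subset X$ a connected open set and $K\subset M$ a compact set. We assume one of the following:
\begin{itemize}
\item $S\subset M$;
\item $S\setminus M=\{0,\infty\}$, and near these two points $J_0$ is integrable and $X\setminus M$ is a smooth complex hypersurface transverse to $S$.
\end{itemize}
We shall make a $C^\alpha$-small change of $J_0$ on a compact subset of $M$, and produce an entire curve in $M$ whose closure contains $K$.

Theorem \ref{closed} is the case $K=M=X$. For Theorem \ref{hyp}, divide the hyperplanes into two nonempty groups of at most $n$ members, and choose a general point in the intersection of each group. The line joining these two points meets $C$ nowhere else. Let $X$ be the blow-up of the two points and $S$ the strict transform of the line. Take $M=\PP^n\setminus C$ and $K=\PP^n\setminus V$.

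\subsection{A complex hypersurface along the sphere}

The normal bundle of $S$ is smoothly isomorphic to $\mathcal O(2)^{n-2}\oplus\mathcal O(e)$ for some $e$. Identify a neighbourhood of the zero section with a neighbourhood of $S$, by a diffeomorphism whose differential is complex linear along $S$. In the second case, take it holomorphic near the fibres over $0$ and $\infty$, with these fibres corresponding to $X\setminus M$.

The complex structure of the bundle then reads $J_0\exp B$, where $B$ vanishes along $S$, and near the two fibres in the second case. Cutting $B$ off at distance $\delta$ from $S$ changes $J_0$ by $O(\delta)$ in $C^0$ and $O(1)$ in $C^1$, hence by little in $C^\alpha$. So we may assume that $J_0$ is the structure of the bundle on a tube $\{\|\xi\|<5s\}$. Put
$$\mathcal N=M\cap\{\|\xi\|\le s\},\qquad Y=\mathcal N\cap\mathcal O(2)^{n-2}.$$

Over $\C^*$, write points of $Y$ as $(\zeta,\sigma)$ with $\sigma\in\C^{n-2}$, the norm being comparable to $|\sigma|/(|\zeta|+|\zeta|^{-1})$. Fix $v_0\in\C^{n-2}$ of small norm $\eta>0$ and set
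$$\Phi(t,v)=\Bigl(e^t,\ \Bigl(\frac{\sinh(t/2)}{t/2}\Bigr)^2(v_0+v)\Bigr),\qquad |v|<\eta(1+|t|).$$
The fibre component has norm $O(\eta)$, so $\Phi$ maps into $Y$. It is a local biholomorphism at the origin. Moreover $\Phi(t,v)$ is close to $o=\Phi(0,0)$ only if $(t,v)$ is close to the origin. Indeed $t$ must be close to some $2\pi ik$, and for $k\ne0$ the fibre component is then close to $0$ rather than to $v_0$, uniformly in $k$.

Together with a fibre coordinate $y$ of $\mathcal O(e)$, the variables $(t,v)$ form a holomorphic chart of $M$ at $o$. Write $v=(h,u)\in\C\times\C^{n-3}$ and $|v|=\max(|h|,|u|)$. After rescaling the coordinates we have the following picture:
\begin{itemize}
\item the chart contains a neighbourhood of $Q=\{|t|,|v|,|y|\le5\}$, and $Q\subset\mathcal N$;
\item $\Phi$ is defined on $\Omega=\{|v|<10+|t|\}$;
\item $\Phi(t,v)\in Q$ exactly when $|t|,|v|\le5$, and then $\Phi(t,v)=(t,v,0)$.
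\end{itemize}

\subsection{The wall}

Let $\nu$ be a smooth probability density supported in the interval $(1,2)$. Let $\chi(t,u,y)$ be a cutoff equal to $1$ for $|t|,|u|,|y|\le4$ and compactly supported in $\{|t|,|u|,|y|<5\}$. For a small $\kappa>0$, replace $J_0$ in $Q$ by the structure $J_1$ whose $(1,0)$-forms are spanned by
$$dt,\quad dh,\quad du,\quad dy+\kappa\chi\,\nu(|h|^2)\,h^2\,\bar t\,d\bar h.$$
It is $C^\infty$-close to $J_0$, and differs from it only where $1<|h|^2<2$. Where $\chi=1$, a map is $J_1$-holomorphic if and only if $t,h,u$ are holomorphic and
\begin{equation}\label{wall}
y_{\bar z}=-\kappa\,\nu(|h|^2)\,h^2\,\bar t\;\overline{h_z}.
\end{equation}

\subsection{Corrugation}

Consider the arc that starts from $o$ along the positive $y$-axis and continues in its fibre until it has left $\mathcal N$. Let $G$ be the union of $M\setminus\mathcal N$ and a thin open neighbourhood of this arc. Then $G$ is connected, and it meets $Q\cup Y$ only inside $Q\cap\{|t|,|v|<1/4\}$. Let $\varepsilon$ be the small absolute constant fixed in \S4.2, and put
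$$W=G\cap Q\cap\{|t|,|v|<\varepsilon/2,\ |y|<\kappa\varepsilon/2\}.$$

Every $P\in K$ is the centre of a $J_1$-disc whose boundary is an embedded circle, contractible in $G$. If $P\notin\mathcal N$, take a small disc. If $P\in\mathcal N$, take the disc of radius $3s$ in the direction of $\mathcal O(e)$. Its boundary lies in the shell $\{s<\|\xi\|<5s\}$ of a fibre, which is simply connected since $n\ge3$.

Such a circle bounds an embedded disc in $G$. It therefore lies inside a smoothly embedded closed unit ball $B\subset G$ centred at $o$. By Lemma \ref{stab}(b) and compactness, we obtain finitely many such balls $B_i$, with squared radius functions $\rho_i$, and a number $a>0$, with the following property.

\medskip
\noindent$(*)$ {\it For $J$ in a $C^0$-neighbourhood of $J_1$, every point of $K$ is the centre of a $J$-disc with boundary in one of the sets $\{\rho_i<1-3a\}$.}
\medskip

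Decrease $a$ so that $\{\rho_i\le4a\}\subset W$, and put $K_i=\{a\le\rho_i\le1-a\}$.

\begin{Prop}\label{corr}
There are a structure $J_*$ arbitrarily $C^\alpha$-close to $J_1$ and functions $\rho_i'$ arbitrarily $C^1$-close to $\rho_i$, such that $\rho_i'$ is concave for $J_*$ on $K_i$. Moreover $J_*=J_1$ outside a compact subset of $G$, and the lines in the $t$-direction remain holomorphic in $Q$.
\end{Prop}

\begin{proof}
For a real covector $\theta$, write $\theta^c=\theta-i\,\theta\circ J$. Let $x$ be a local real function and $A$ a local antilinear field. Let $\beta(P,\vartheta)$ and $\gamma(P,\vartheta)$ be $1$-periodic in $\vartheta$. With $\vartheta=kx(P)$, set
$$J^k=J\exp(-k^{-1}\beta JA),\qquad\rho^k=\rho+k^{-2}\gamma.$$
Then $J^k-J=k^{-1}\beta A+O(k^{-2})$ tends to $0$ in $C^0$ and is bounded in $C^1$, while $\rho^k\to\rho$ in $C^1$. Put $\lambda=(dx)^c$ and $\mu=(d\rho\circ A)^c$. With primes denoting $\partial_\vartheta$, the new Levi form is
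\begin{equation}\label{levi}
\mathcal L+\gamma''|\lambda|^2+\beta'\,\mathrm{Im}(\bar\lambda\mu)+O(1/k).
\end{equation}

Near any point of $\bigcup K_i$ we can choose $x$ and $A$ so that $\lambda$ and $\mu_i$ are independent on $H_i$, for every $i$ such that $K_i$ contains the point. Take $A=\bar\ell\otimes e$, where $(d\rho_i)^c(e)\ne0$ and $\ell$ is a complex linear form proportional to no $(d\rho_i)^c$. Then $\mu_i$ is a nonzero multiple of $\ell$, and a generic $dx$ works because $\dim H_i\ge2$. Near $Q$ we also require $\ell(\partial_t)=0$, which is possible since such forms make up a space of dimension $n-1\ge2$. The perturbation then does not affect the $t$-direction.

Cover $\bigcup K_i$ by finitely many compact pieces, each inside such a neighbourhood in $G$, small enough to meet no other $K_i$. We treat the pieces in turn. Independence persists under small changes of $J$ in $C^0$ and of $\rho_i$ in $C^1$, with $A$ replaced by its antilinear part. So it suffices to obtain concavity on one piece while keeping it on the earlier ones.

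By independence and compactness, the form (\ref{levi}) without its error term takes a negative value on $H_i$ in each of the following cases.
\begin{enumerate}
\item[(I)] The point lies in $K_i$ and in an earlier piece, $\beta'=0$, and $\gamma''\le\eta$, for some small $\eta>0$.
\item[(II)] $\gamma''\le-\Lambda/2$, for some large $\Lambda$, whatever $\beta'$ is. Use a vector with $\mu_i=0$ and $\lambda=1$.
\item[(III)] $\gamma''\le\Lambda'$ and $\beta'=\Lambda''$, where $\Lambda'$ is arbitrary and $\Lambda''$ is large in terms of $\Lambda'$. Use a vector with $\lambda=1$ and $\mu_i=-i$.
\end{enumerate}

Choose three smooth periodic functions. The first, $e_1$, has values in $[0,1]$ and mean $m\le\min(\eta/\Lambda,1/2)$, and equals $1$ on an interval $I$. The second, $b$, has mean zero, is supported in $I$, and equals $1$ on an interval $I_0$. The third, $e_0\ge0$, has mean $1$ and is supported in $I_0$.

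Choose cutoffs $s_1,s_2,s_3$ in our neighbourhood, with $s_1=1$ on the support of $s_2$, $s_2=1$ on the support of $s_3$, and $s_3=1$ on the piece. Let $\beta$ and $\gamma$ be the periodic functions of mean zero such that
$$\beta'=\Lambda''s_2\,b,\qquad\gamma''=-\Lambda\bigl(s_1(e_1-m)+s_3(1-e_0)\bigr).$$
If $s_3>0$ and $\vartheta\in I_0$, we are in case (III) with $\Lambda'=\Lambda(1+\sup e_0)$. Otherwise $\gamma''\le-\Lambda(s_1(e_1-m)+s_3)$. This is case (II) if $\beta'\ne0$ or $s_3=1$. At the remaining points $\beta'=0$ and $\gamma''\le\eta$, which is case (I) on the earlier pieces. So a large $k$ gives the required concavity.
\end{proof}

We fix $J_*$ in the neighbourhood given by $(*)$, with $|\rho'_i-\rho_i|<a$. Note that $\Phi$ is still holomorphic wherever its value is not in $Q\cap\{|h|\le3/2\}$.

\section{Discs that end in the hypersurface}

In this section $\tau\in(3/2,2]$, and $J$ is a structure in the neighbourhood given by $(*)$ that equals $J_*$ outside a compact subset of $Q\cap\{|h|>\tau\}$. Put $Y'=Q\cap\{y=0,\ 3/2\le|h|\le2\}$.

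\begin{Geom}
Let $P\in K$ and $\delta>0$, and let $\Gamma$ be a finite union of embedded circles in $Q\cap\{|h|>\tau\}$. For every large $N$ there is a $J$-holomorphic map $f$ of a closed Jordan domain containing $0$ such that:
\begin{enumerate}
\item[(i)] $f(0)$ is within $\delta$ of $P$, and the image of $f$ avoids $\Gamma$;
\item[(ii)] along the boundary there is an annulus, the \emph{collar}, with a conformal coordinate $w$, $3/2\le|w|^N\le\tau$, on which
$$f=(t(w),w^N,u(w),0),\qquad|t|\le2,\quad|u|\le1,$$
and $t$ is not invariant under $w\mapsto e^{2\pi i/N}w$;
\item[(iii)] outside the collar, $f$ meets $Y'$ at finitely many points.
\end{enumerate}
\end{Geom}

We call such a map a \emph{cap}.

\subsection{Bringing the boundary to the wall}

Start from the disc given by $(*)$. Lemma \ref{push}, applied to $\rho_i'$ between the levels $2a$ and $1-2a$, moves its boundary into $\{\rho_i'<3a\}\subset W$. Next apply Proposition \ref{RH} to
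$$U(z,\zeta)=f(z)+s(z)\zeta\,\partial_t,$$
where $s$ is a cutoff supported near $\partial\D$ and equal to $1$ there. The maps $U(z,\cdot)$ are holomorphic by Proposition \ref{corr}. We get a $J$-disc, again called $f$, with centre close to $P$ and boundary in
$$\mathcal T=\{\,\bigl||t|-1\bigr|<\varepsilon,\ |v|<\varepsilon,\ |y|<\kappa\varepsilon\,\}.$$
Its coordinate $t$ has nonzero winding number on the boundary, and $J=i$ on $\mathcal T$. By Lemma \ref{stab}(a) we may assume that $f$ avoids $\Gamma$ and is transverse to $\{y=0\}$ near $Y'$.

\subsection{Crossing the wall}

Replace $y$ by $y/\kappa$, so that $\kappa=1$ in (\ref{wall}). Choose $r_0<r_1<r_2<r<1$ such that $r^2<r_0$ and $f$ maps $\{r_0\le|z|\le1\}$ into $\mathcal T$. For small $p$, Lemma \ref{glue} gives a holomorphic map
$$(t_0,h_0,u_0,y_0)=f+n_p:\{r_1<|z|\le1\}\to\mathcal T.$$
We first correct this map so that it crosses the wall into $\{y=0\}$. We then choose $p$ so that the result matches $f_p$. Below, $C$ denotes absolute constants, and the terms $O(1/N)$ are uniform in $p$.

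Put
$$\zeta=(z/r)^N,\qquad h=h_0+\zeta,\qquad w=(z/r)(1+h_0/\zeta)^{1/N}.$$
The function $w$ is defined for $|\zeta|\ge2\varepsilon$. It satisfies $w^N=h$ and $w=(z/r)(1+O(1/N))$. For $N$ large, $h$ has no critical point in the region $1/10\le|h|\le20$, so $w$ maps this region conformally onto a round annulus.

\subsubsection{A reflection formula}

If $t(w)$ is holomorphic, the function
\begin{equation}\label{refl}
y(w)=w^N\int_{\sigma\ge|h|^2}\overline{t(\sigma^{1/N}/\bar w)}\;\nu(\sigma)\,d\sigma
\end{equation}
solves (\ref{wall}). Indeed the integrand is holomorphic in $w$, and at the lower limit $\sigma^{1/N}/\bar w=w$. This solution vanishes for $|h|^2\ge2$. For $|h|\le1$ it equals the holomorphic function $Rt$ obtained by integrating over all $\sigma$. In terms of Laurent series,
$$R\Bigl(\sum t_mw^m\Bigr)=\sum a(m/N)\,\bar t_m\,w^{N-m},\qquad a(\lambda)=\int\sigma^\lambda\nu(\sigma)\,d\sigma.$$
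So the curve ends in $\{y=0\}$ as soon as $y=Rt$ just before the wall. The next lemma lets us arrange this by corrections that are negligible far inside.

\begin{Lem}\label{faber}
If $\varepsilon$ is small enough, the following holds. For every bounded holomorphic $g$ on $\{1/8\le|h|\le8\}$ there are holomorphic functions $t^+,y^+$ on the disc $\{|\zeta|\le5\}$ with
$$y^+-Rt^+=g\quad\text{on }\{1/2\le|h|\le4\},\qquad|t^+|,|y^+|\le C\|g\|_\infty|\zeta|^{1/10}.$$
\end{Lem}

\begin{proof}
If $q$ and $q''$ are integrable on $\mathbb R$, the Fourier multiplier $q(m/N)$ is an average of rotations with density $\hat q\in L^1$. It is therefore bounded in the uniform norm, independently of $N$. We use this four times.

Write $g=\sum g_mw^m$. Let $\pi$ be smooth, equal to $0$ for $\lambda\le1/3$ and to $1$ for $\lambda\ge2/3$. Put
$$\varphi=\sum\pi(m/N)\,g_mw^m,\qquad\psi=-\sum\frac{1-\pi(m/N)}{a(1-m/N)}\,\bar g_m\,w^{N-m}.$$
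Then $\varphi-R\psi=g$. On the positive axis $a\ge1$, and the first two derivatives of $1/a$ are bounded. Comparing with the values of $g$ on $|h|=8$ and on $|h|=1/8$ respectively, we get $|\varphi|,|\psi|\le C\|g\|_\infty$ on $|h|=7$. Both series contain only exponents at least $N/3$. By the Schwarz lemma,
$$|\varphi|,|\psi|\le C\|g\|_\infty|h|^{1/3}\qquad(|h|\le7).$$

Now expand $\varphi$ in powers of $z$ on $\{2\varepsilon\le|\zeta|\le6\}$. Split it by a smooth multiplier as $\varphi^++\varphi^-$, where $\varphi^+$ has exponents at least $N/10$ and $\varphi^-$ has exponents at most $N/5$. Estimate $\varphi^+$ from the circle $|\zeta|=6$ and $\varphi^-$ from the circle $|\zeta|=2\varepsilon$. With the maximum principle this gives
\begin{align*}
|\varphi^+|&\le C\|g\|_\infty|\zeta|^{1/10}&&(|\zeta|\le5),\\
|\varphi^-|&\le C\|g\|_\infty\,\varepsilon^{1/3}(|\zeta|/\varepsilon)^{1/5}&&(|\zeta|\ge3\varepsilon).
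\end{align*}
Split $\psi$ in the same way. On $\{1/2\le|h|\le4\}$ we obtain
$$g=\varphi^+-R\psi^++g_1,\qquad g_1=\varphi^--R\psi^-.$$
The remainder $g_1$ is holomorphic on the whole annulus $\{1/8\le|h|\le8\}$, and $\|g_1\|_\infty\le C\varepsilon^{2/15}\|g\|_\infty$. For small $\varepsilon$ this is at most $\|g\|_\infty/2$. Iterate and sum the series.
\end{proof}

\subsubsection{End of the proof of the geometric lemma}

Let $t^*(z)=\overline{t_0(r^2/\bar z)}$. On $\{1/8\le|h|\le8\}$ we have $Rt_0=h\,t^*+O(1/N)$. Hence
$$g=Rt_0-y_0-\zeta t^*=h_0t^*-y_0+O(1/N)$$
is bounded by $C\varepsilon$ for $N$ large. Let $t^+,y^+$ be given by Lemma \ref{faber}, and put
$$t=t_0+t^+,\qquad u=u_0,\qquad y=y_0+\zeta t^*+y^+\quad\text{for }|h|\le1.$$
Then $y=Rt$ on $\{1/2\le|h|\le1\}$, so $y$ is continued through the wall by (\ref{refl}).

Since $|t^+|\le C\varepsilon$, we can fix $\varepsilon$ so that $1/2\le|t|\le2$ and $|y|\le3$ as long as $|h|\le2$. The map $(t,h,u,y)$ thus avoids $G$ and stays where $\chi=1$. It is $J$-holomorphic on $\{|z|>r_1,\ |h|\le\tau\}$, and $y=0$ for $|h|\ge3/2$.

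Near $|z|=r_2$ this map equals $f+n_p+p'$, where
$$p'=(t^+,\ \zeta,\ 0,\ \zeta t^*+y^+).$$
The map $p'$ is holomorphic on a fixed neighbourhood of $\{r_0\le|z|\le r_2\}$, and exponentially small there as $N\to\infty$. It depends continuously on $p$, because the series of Lemma \ref{faber} converges uniformly and each of its terms is continuous in $p$. So $p\mapsto p'$ is a compact self-map of a small ball, and by Schauder's theorem it has a fixed point.

For this $p$, the map $(t,h,u,y)$ continues $f_p$. As $N\to\infty$ we have $p\to0$, so $f_p\to f$ in $C^1$ on $\{|z|\le r_0\}$. On the rest of the domain the cap lies in $Q\cap\{|h|\le\tau\}$, with $|h|<3/2$ outside the collar. This gives (i) and (iii).

Finally, suppose that $t$ is invariant under $w\mapsto e^{2\pi i/N}w$. Then $t_0$ is within $C\varepsilon$ of one value at $N$ points that become dense in $\{|z|=r\}$. For $\varepsilon$ small and $N$ large this contradicts its winding around $0$ with modulus close to $1$. \qed

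\section{Obtaining a dense entire curve}

We now join infinitely many caps by a map with values in $\Omega$. Each junction creates an arbitrarily small error, which Lemma \ref{absorb} absorbs. Successive caps are cut closer and closer to the wall, so that the changes already made do not disturb the next junction.

Fix a sequence $(P_m)$ in $K$ all of whose tails are dense, and radii $2=\tau_1>\tau_2>\dots>3/2$.

\subsection{The induction hypothesis}

At rank $m$ we have a structure $J^{(m)}$, an entire $J^{(m)}$-curve $F_m$, and disjoint closed round discs $\Delta_1,\dots,\Delta_m$. Let $\Sigma_m$ be the complement of their interiors. We also have a rational map $E_m=(t,v)$ without poles on $\Sigma_m$, such that $t\to\infty$ and $v/t\to0$ at infinity. We require the following.
\begin{enumerate}
\item[(a)] $J^{(m)}=J_*$ outside a compact subset $Z_m$ of $Q\cap\{|h|>\tau_{m+1}\}$.
\item[(b)] On $\Sigma_m$, the map $E_m$ has values in $\Omega$ and $F_m=\Phi\circ E_m$. There $F_m$ avoids $Z_m$ and $Q\cap\{|h|\le\tau_{m+1}\}$.
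\item[(c)] Each $\Delta_k$ lies inside a slightly larger concentric circle $\gamma_k$. Along $\gamma_k$ the map $F_m$ is an injective immersion into the interior of $Q$, and $F_m^{-1}(F_m(\gamma_k))=\gamma_k$.
\item[(d)] The set $F_m(\C)\cap Y'\cap\{|h|\le\tau_{m+1}\}$ is contained in the union of a finite set and the collars of the $m$ caps used so far.
\end{enumerate}
Note that $F_m^{-1}(Q)$ is compact. We start with $J^{(0)}=J_*$, $t=z$ and $v=(3,0)$.

\subsection{Adding a cap}

Apply the geometric lemma with $P=P_{m+1}$, $\delta=1/(m+1)$, $\tau=\tau_{m+1}$ and $\Gamma=\bigcup F_m(\gamma_k)$. Take for $N$ a prime larger than those used before, and let $f$ be the resulting cap.

Since $N$ is prime, the $N$ determinations of $t$ as a function of $h$ on the new collar are distinct. They are permuted cyclically when $h$ turns around $0$, whereas each older collar has fewer than $N$ determinations. So the new collar has isolated double points, and it meets the older collars at isolated points.

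By (d) and (iii) we can therefore choose $\tau\in(\tau_{m+2},\tau_{m+1})$ such that $f$ embeds the curve $\{|h|=\tau\}$ of the collar, with an image that meets neither $F_m(\C)$ nor the rest of the cap. Uniformize the interior of this curve by a coordinate $\zeta$ that vanishes at $0$. The curve becomes the circle $\gamma_{m+1}=\{|\zeta|=1\}$, and the coordinate extends across it.

Near $\gamma_{m+1}$ write $f=\Phi\circ e$. Choose $r>1$ close to $1$, so that $\tau<|h|<\tau_{m+1}$ for $1<|\zeta|\le r^3$. Then choose $\tau'>\tau$ such that $|h|>\tau'$ for $r\le|\zeta|\le r^3$.

\subsubsection{Extending the cap to infinity}

Approximate $e$ on $\{1/r\le|\zeta|\le r^3\}$ by Laurent polynomials $(T_0,V)$. Put $\lambda=(\zeta/r^2)^{L}$ and $T=T_0+\lambda$, where $L$ exceeds the degrees of $T_0$ and $V$. For $L$ large:
\begin{itemize}
\item on $1/r\le|\zeta|\le r$, the map $(T,V)$ is as close to $e$ as we wish;
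\item on $r\le|\zeta|\le r^3$, we have $|V|<3$, and the $h$-component of $V$ has modulus in $(\tau',\tau_{m+1})$;
\item on $|\zeta|\ge r^3$, we have $|T|>5+|V|$.
\end{itemize}
So $(T,V)$ maps $\{|\zeta|\ge1\}$ into $\Omega$, and $\Phi(T,V)$ avoids $Z_m$ and $Q\cap\{|h|\le\tau_{m+2}\}$ there.

\subsubsection{Joining it to the previous curve}

Recall that $E_m=(t,v)$. For large $z_0$, choose $\delta_0$ with $\lambda(-z_0/\delta_0)=t(z_0)$, and set $\zeta=(z-z_0)/\delta_0$. Then
$$\lambda(\zeta)=t(z_0)(1-z/z_0)^L,$$
and $\delta_0/z_0\to0$ as $z_0\to\infty$. Define
$$E_{m+1}(z)=\frac{1}{t(z_0)}\bigl(t(z)T(\zeta),\ t(z)V(\zeta)+\lambda(\zeta)v(z)\bigr).$$As $z_0\to\infty$, this map tends to $E_m$ for bounded $z\in\Sigma_m$, and to $(T,V)$ for bounded $\zeta\ne0$.

Consider the remaining region $\{|z|\ge R,\ |\zeta|\ge R\}$, with $R$ large and fixed. The ratio of the second component to the first is $V/T+(\lambda/T)(v/t)$, which is small there and tends to $0$ at infinity. The first component has no zero there, and it is large on both boundary circles and at infinity. By the minimum principle it is large throughout. So $E_{m+1}$ maps this region into $\Omega\setminus\Phi^{-1}(Q)$.

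\subsubsection{Correcting the structure}

By (c), (i) and the choice of $\tau$, the images of $\gamma_1,\dots,\gamma_{m+1}$ have disjoint neighbourhoods $U_k\subset Q$ with two properties.
\begin{itemize}
\item $U_k\subset\{|h|>\tau_{m+1}\}$ for $k\le m$, and $U_{m+1}\subset\{\tau_{m+2}<|h|<\tau'\}$.
\item The curves $F_m$ and $f|_{\{|\zeta|\le r\}}$ enter $U_k$ only along a thin embedded annulus around $\gamma_k$.
\end{itemize}
We fix these neighbourhoods, and a much thinner closed annulus $A_k$ with inner boundary $\gamma_k$, before making the two approximations above.

Let $F_{m+1}$ equal $F_m$ inside $\gamma_k$ for $k\le m$, equal $f$ inside $\gamma_{m+1}$, and equal $\Phi\circ E_{m+1}$ outside the annuli $A_k$. On each $A_k$, interpolate by a fixed cutoff in the coordinates of $Q$.

If the approximations are good enough, $F_{m+1}$ is $J^{(m)}$-holomorphic outside the $A_k$. Near $\gamma_k$ it is $C^\infty$-close to the old curve, and no other part of it enters a slightly smaller $U_k$. Lemma \ref{absorb} then makes it holomorphic for a structure $J^{(m+1)}$. This structure is as close to $J^{(m)}$ as we wish, and differs from it only near the images of the $A_k$.

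For $k\le m+1$, let the new $\Delta_k$ extend a little beyond $A_k$, so that the rest of the curve avoids the modified region. Take the new $\gamma_k$ a little further out, still in the embedded annulus. Then (a)--(d) hold at rank $m+1$.

\subsection{Conclusion}

Choose the corrections so small that $J^{(m)}$ converges in $C^\infty$ to a structure $J$ close to $J_*$, with all the $J^{(m)}$ in the neighbourhood given by $(*)$. Arrange also that $F_{m+1}$ is within $2^{-m}$ of $F_m$ on $\{|z|\le m\}$, for a complete metric on $M$. Then $F_m$ converges locally uniformly to a $J$-holomorphic map $F:\C\to M$.

The centre of a cap is never modified afterwards, so $F$ passes within $1/m$ of $P_m$ for every $m$. Hence the closure of $F(\C)$ contains $K$. The structure $J$ is $C^\alpha$-close to $J_0$ and equals it outside a compact subset of $M$. This proves Theorems \ref{hyp} and \ref{closed}. \qed

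\begin{thebibliography}{99}
\bibitem{AL} M. Audin and J. Lafontaine (eds.), \emph{Holomorphic curves in symplectic geometry}, Progr. Math. 117, Birkh\"auser, 1994.
\bibitem{Ban} V. Bangert, \emph{Existence of a complex line in tame almost complex tori}, Duke Math. J. 94 (1998).
\bibitem{Bloch} A. Bloch, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires}, Ann. Sci. \'Ecole Norm. Sup. 43 (1926).
\bibitem{Cartan} H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. 45 (1928).
\bibitem{CY} B.-L. Chen and X. Yang, \emph{Compact K\"ahler manifolds homotopic to negatively curved Riemannian manifolds}, arXiv:1609.06918.
\bibitem{CST} B. Coupet, A. Sukhov and A. Tumanov, \emph{Proper $J$-holomorphic discs in Stein domains of dimension 2}, Amer. J. Math. 131 (2009).
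\bibitem{DF} B. Drinovec Drnov\v sek and F. Forstneri\v c, \emph{Holomorphic curves in complex spaces}, Duke Math. J. 139 (2007).
\bibitem{Du1} J. Duval, \emph{Un th\'eor\`eme de Green presque complexe}, Ann. Inst. Fourier 54 (2004).
\bibitem{Du2} J. Duval, \emph{An elliptic second main theorem}, arXiv:1810.03830.
\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.
\bibitem{FP} J. Fine and D. Panov, \emph{Symplectic Calabi--Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold}, J. Differential Geom. 82 (2009).
\bibitem{Green} M. Green, \emph{Some Picard theorems for holomorphic maps to algebraic varieties}, Amer. J. Math. 97 (1975).
\bibitem{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.
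\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).
\bibitem{IR} S. Ivashkovich and J.-P. Rosay, \emph{Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds}, Ann. Inst. Fourier 54 (2004).
\bibitem{KO} B. Kruglikov and M. Overholt, \emph{Pseudoholomorphic mappings and Kobayashi hyperbolicity}, Differential Geom. Appl. 11 (1999).
\bibitem{Rez} A. Reznikov, \emph{Symplectic twistor spaces}, Ann. Global Anal. Geom. 11 (1993).
\bibitem{Sal} B. Saleur, \emph{Un th\'eor\`eme de Bloch presque complexe}, arXiv preprint, 2010.
\bibitem{Yam} K. Yamanoi, \emph{Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties}, arXiv:2304.05715.
\end{thebibliography}
\end{document}
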